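# Frobenius traces modulo ℓ²: a short proof of the Cojocaru–Wang bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the GRH bound of Cojocaru and Wang for the number of primes at which a generic abelian variety has a given Frobenius trace. The proof retains the powers of the logarithm and the uniformity in the trace. We work modulo $\ell^2$ for one prime $\ell$. There the matrices of given trace form a union of large cosets, each detected by a cyclic extension. Borel subgroups, Frobenius fields and the average over $\ell$ are no longer needed. For nonzero traces the method applies to every abelian variety over $\mathbb Q$.

## 1. Introduction

Let $A/\mathbb Q$ be an abelian variety of dimension $g\ge1$ and conductor $N_A$. For a prime $p\nmid N_A$, let $a_p\in\mathbb Z$ be the trace of Frobenius at $p$. Put
$$\pi_A(x,t)=\#\{p\le x:\ p\nmid N_A,\ a_p=t\}.$$
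GRH means the Riemann hypothesis for Dedekind zeta functions. We reprove the main theorem of Cojocaru and Wang [CW, Theorem 1].

**Theorem 1.** *Assume GRH. Suppose that for every sufficiently large prime $\ell$ the image of Galois acting on $A[\ell]$ is isomorphic to $\mathrm{GSp}_{2g}(\mathbb F_\ell)$. For $t\in\mathbb Z$ put*
$$m=\begin{cases}2g^2+g+2&\text{if }t\ne0,\\ 2g^2+g+1&\text{if }t=0.\end{cases}$$
*Then, uniformly in $t$ and $x\ge2$,*
$$\pi_A(x,t)\ll_A\frac{x^{1-1/m}}{(\log x)^{1-2/m}}.\tag{1}$$

### Previous results

Serre [Se81] obtained the first power savings under GRH. For $g=1$, the exponents $4/5$ and $3/4$ in (1) are those of Murty, Murty and Saradha [MMS], the second being already in [Se81]. The powers of $\log x$ are due to Zywina [Zy]. For $g\ge2$, Cojocaru, Davis, Silverberg and Stange [CDSS] proved weaker bounds, with exponent $1-1/(4g^2-2g+6)+\varepsilon$ when $t\neq0,\pm2g$.

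To my knowledge, (1) is the best bound known under GRH alone, and its existing proofs all follow the method of [MMS]. In [CW] that method has four parts.

1. Bound the degree and discriminant of each Frobenius field and the index of each Frobenius order, and find a criterion for Frobenius to be split semisimple modulo $\ell$ (§6.1).
2. Apply effective Chebotarev to every Frobenius field and average over $\ell$, to find an $\ell$ that splits for a positive proportion of the primes being counted (§6.2).
3. Conjugate split semisimple elements into a Borel subgroup of $\mathrm{GSp}_{2g}(\mathbb F_\ell)$, and analyse two abelian quotients of that subgroup (§§4–5).
4. Apply to these quotients a Chebotarev bound with square-root dependence on the size of the conjugacy set (§3).

### What is new

The proof below omits parts 1–3. Of part 4 it needs only the case of one element in a cyclic extension, which we derive from the explicit formula. The new ingredient is Lemma 3, which rests on the identity $(k-1)(k'-1)\equiv0\pmod{\ell^2}$ for matrices $k\equiv k'\equiv1\pmod\ell$. Any prime $\ell$ of the right size works, and the cases $t=0$ and $t\ne0$ are treated together. GRH is applied only to subfields of $\mathbb Q(A[\ell^2])$, in place of the subfields of $\mathbb Q(A[\ell])$ and the Frobenius fields used in [CW].

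Since the argument does not use the structure of the Galois image, it also gives the following result, which I have not found in the literature.

**Theorem 2.** *Assume GRH. Let $A/\mathbb Q$ be any nonzero abelian variety and $\ell$ any prime. Let $d$ be the dimension, as an $\ell$-adic Lie group, of the image of Galois acting on $T_\ell A$. For $t\ne0$, the bound (1) holds with $m=d+1$ and a constant depending on $A$, $\ell$ and $t$.*

For products of pairwise geometrically non-isogenous non-CM elliptic curves, $d=3g+1$, and these are the exponents of [CW23]. The secondary results of [CW] (its Theorems 2 and 3) are not considered here.

Several ideas are borrowed. The use of prime-power level is Serre's [Se81], as is the lifting of transvections in Lemma 6 [Se68, Ch. IV, §3.4]. The passage to cyclic extensions is Deuring's classical reduction, and abelian subquotients are central to [MMS]. The smoothing that saves the logarithms is from [Zy]. Linearising a function modulo $\ell^2$ on classes modulo $\ell$ is familiar from the evaluation of exponential sums [IK, §12.3].

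## 2. Matrices of given trace modulo a square

A *two-sided coset* in a finite group $G$ is a set $\gamma N$, where $N$ is a subgroup and $\gamma N=N\gamma$. The subgroup $N$ need not be normal in $G$.

Let $r\ge2$ and $t$ be integers, and let $G$ be any subgroup of $\mathrm{GL}_n(\mathbb Z/r^2\mathbb Z)$. Write $\bar G$ for its image modulo $r$, and put
$$C=\{\gamma\in G:\operatorname{tr}\gamma\equiv t\bmod r^2\},\qquad \bar C=\{\gamma\in\bar G:\operatorname{tr}\gamma\equiv t\bmod r\}.$$
Let $Z$ be the group of scalar matrices in $\bar G$ if $t=0$, and the trivial group otherwise.

**Lemma 3.** *The set $C$ is a disjoint union of at most $|\bar C|/|Z|$ two-sided cosets.*

*Proof.* Let $K\trianglelefteq G$ be the preimage of $Z$. Since $\bar CZ=\bar C$, the set $C$ meets at most $|\bar C|/|Z|$ cosets of $K$. For $\gamma\in C$ we have
$$C\cap\gamma K=\gamma N,\qquad N=\{k\in K:\operatorname{tr}(\gamma k)=t\}.$$
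It remains to show that $N$ is a subgroup normalised by $\gamma$.

Clearly $1\in N$. Given $k,k'\in N$, choose scalars $\lambda,\lambda'$ congruent to them modulo $r$, taking $\lambda=\lambda'=1$ if $t\neq0$. Then $(k-\lambda)(k'-\lambda')=0$, that is, $kk'=\lambda'k+\lambda k'-\lambda\lambda'$. Hence
$$\operatorname{tr}(\gamma kk')=(\lambda'+\lambda-\lambda\lambda')\,t=t.$$
So $N$ is a subgroup of the finite group $K$. It is normalised by $\gamma$ because $\operatorname{tr}(\gamma\cdot\gamma^{-1}k\gamma)=\operatorname{tr}(\gamma k)$. ∎

## 3. Primes with Frobenius in a coset

For a number field $E$, write $n_E$ for its degree and $D_E$ for the absolute value of its discriminant. Implied constants in this section are absolute. The first lemma is standard, being essentially the simplest case of [Zy, Theorem 2.3]. We include a proof for completeness.

**Lemma 4.** *Assume GRH. Let $E/F$ be a cyclic extension of number fields and let $\sigma\in\operatorname{Gal}(E/F)$. Let $\pi_\sigma(x)$ count the primes of $F$ of norm at most $x$ that are unramified in $E$ and have Artin symbol $\sigma$. For $x\ge2$,*
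$$\pi_\sigma(x)\ll\frac{x+\sqrt x\,(n_E+\log D_E)}{[E:F]\log x}.$$

*Proof.* We may assume $x\ge64$, since $\pi_\sigma(x)\le n_Fx$. Fix a smooth function $w\ge0$, supported in $[1/4,2]$, with $w\ge1$ on $[1/2,1]$. Put $W(s)=\int_0^\infty w(u)u^{s-1}\,du$.

View each character $\chi$ of $\operatorname{Gal}(E/F)$ as a primitive Hecke character. For $y\ge8$, the explicit formula (see [IK, §5.5]) reads
$$\sum_{\mathfrak p}\sum_{j\ge1}\chi(\mathfrak p)^j\,(\log \mathrm N\mathfrak p)\,w\!\left(\frac{\mathrm N\mathfrak p^j}{y}\right)=\mathbf 1_{\chi=1}W(1)y-\sum_{L(\rho,\chi)=0}W(\rho)y^\rho .$$
The last sum runs over all zeros with multiplicity, including the trivial ones.

Multiply by $\bar\chi(\sigma)$ and sum over $\chi$. Each sum $\sum_\chi\bar\chi(\sigma)\chi(\mathfrak p)^j$ is nonnegative, by orthogonality of the characters unramified at $\mathfrak p$. It equals $[E:F]$ when $j=1$ and $\mathfrak p$ is unramified with symbol $\sigma$. Write $\sum'$ for a sum over these primes. Since $\zeta_E(s)=\prod_\chi L(s,\chi)$, we obtain
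$$[E:F]\sideset{}{'}\sum_{y/2<\mathrm N\mathfrak p\le y}\log \mathrm N\mathfrak p\ \le\ W(1)y+\sum_{\zeta_E(\rho)=0}|W(\rho)y^\rho|.\tag{2}$$

A nontrivial zero contributes $O(\sqrt y\,(1+|\operatorname{Im}\rho|)^{-2})$. There are $O(\log D_E+n_E\log(|T|+2))$ such zeros with $|\operatorname{Im}\rho-T|\le1$ [LO, Lemma 5.4]. A trivial zero $-k$, with $k\ge0$, has multiplicity at most $n_E$, and $W(-k)y^{-k}\ll(4/y)^k\le2^{-k}$. The right side of (2) is therefore $O(y+\sqrt y\,(n_E+\log D_E))$.

Sum (2) over those $y=x,x/2,x/4,\dots$ that are at least $\sqrt x$. This gives the stated bound for the primes of norm at least $\sqrt x$, since they have $\log\mathrm N\mathfrak p\ge\frac12\log x$. The remaining primes number $O(n_F\sqrt x/\log x)$, and $n_F=n_E/[E:F]$. ∎

The next lemma shows that a whole two-sided coset adds no more to the error term than a single element does.

**Lemma 5.** *Assume GRH. Let $L/\mathbb Q$ be a finite Galois extension with group $G$, unramified at the primes not dividing an integer $M\ge2$. Let $C\subseteq G$ be stable under conjugation and a disjoint union of at most $R$ two-sided cosets. For $x\ge2$, the number $\pi_C(x)$ of primes $p\le x$, $p\nmid M$, with Frobenius in $C$ satisfies*
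$$\pi_C(x)\ll\frac{|C|}{|G|}\,\frac{x}{\log x}+R\,\frac{\sqrt x}{\log x}\,\log(M|G|).$$

*Proof.* For $p\nmid M$ and any subset $S\subseteq G$, let $\delta_p(S)$ be the proportion of the primes $\mathfrak P$ of $L$ above $p$ for which $\operatorname{Frob}_{\mathfrak P}\in S$. Put
$$\mu(S)=\sum_{p\le x,\ p\nmid M}\delta_p(S).$$
Then $\mu$ is additive on disjoint sets, and $\mu(C)=\pi_C(x)$.

Let $\gamma N$ be a two-sided coset. Put $H=\langle\gamma\rangle N$, $F=L^H$ and $E=L^N$. Then $E/F$ is cyclic, with group $H/N$ generated by $\sigma=\gamma N$.

Suppose that $\mathfrak P\mid p$ and $\operatorname{Frob}_{\mathfrak P}\in\gamma N$. The decomposition group of $\mathfrak P$ then lies in $H$. So the prime $\mathfrak p$ of $F$ below $\mathfrak P$ has norm $p$ and Artin symbol $\sigma$. If $f$ is the order of $\operatorname{Frob}_{\mathfrak P}$, exactly $|H|/f$ of the $|G|/f$ primes of $L$ above $p$ lie above $\mathfrak p$. Hence
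$$\mu(\gamma N)\le\frac{|H|}{|G|}\,\pi_\sigma(x).$$

We have $[E:F]=|H|/|N|$ and $n_E=|G|/|N|$. Hensel's discriminant bound [Se81, Proposition 5] gives
$$\frac{\log D_E}{n_E}\le\frac{\log D_L}{n_L}\le\log(M|G|).$$
Lemma 4 now yields
$$\mu(\gamma N)\ll\frac{|N|}{|G|}\,\frac{x}{\log x}+\frac{\sqrt x}{\log x}\,\log(M|G|).$$
Sum this over the cosets that make up $C$. ∎

## 4. Counting symplectic matrices of given trace

For a prime $\ell\ge5$, the order
$$|\mathrm{GSp}_{2g}(\mathbb F_\ell)|=\ell^{2g^2+g+1}(1-\ell^{-1})\prod_{i=1}^g(1-\ell^{-2i})$$
lies between $\frac12\ell^{2g^2+g+1}$ and $\ell^{2g^2+g+1}$.

**Lemma 6.** *In the notation of §2, suppose that $r=\ell\ge5$ is prime and $\bar G=\mathrm{GSp}_{2g}(\mathbb F_\ell)$. Then for every $t$,*
$$|\bar C|\le 2|\bar G|/\ell\qquad\text{and}\qquad|C|\le3|G|/\ell^2.$$

*Proof.* Let $\langle\ ,\ \rangle$ be the symplectic form on $\mathbb F_\ell^{2g}$. For $v\ne0$, define $T_v(u)=\langle u,v\rangle v$. Then $T_v^2=0$, and the transvections $1+cT_v$, with $c\in\mathbb F_\ell$, form a subgroup of $\bar G$ that fixes $v$. For $\gamma\in\bar G$,
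$$\operatorname{tr}\big(\gamma(1+cT_v)\big)=\operatorname{tr}\gamma+c\,\langle\gamma v,v\rangle.$$

*Modulo $\ell$.* Fix $v\ne0$. As $\bar G$ is transitive on nonzero vectors, the proportion of $\gamma\in\bar G$ with $\langle\gamma v,v\rangle=0$ is $(\ell^{2g-1}-1)/(\ell^{2g}-1)<1/\ell$. The other elements fall into cosets $\{\gamma(1+cT_v)\}_c$, on each of which the trace takes every value once. Hence $|\bar C|\le2|\bar G|/\ell$.

*Modulo $\ell^2$.* For any $v\neq 0$, choose $1+U\in G$ lifting $1+T_v$. Then $U^2\equiv0\pmod\ell$, so $\ell U^2=U^4=0$. Since $\ell$ divides $\binom\ell2$ and $\binom\ell3$, the group $G$ contains
$$(1+U)^\ell=1+\ell U=1+\ell T_v.$$

Let $\bar\gamma\in\bar C$, and suppose that $\langle\bar\gamma v,v\rangle\ne0$ for some $v$. The lifts of $\bar\gamma$ to $G$ fall into cosets $\{\gamma(1+c\ell T_v)\}_c$. On each coset the trace takes the $\ell$ distinct values $\operatorname{tr}\gamma+c\ell\langle\bar\gamma v,v\rangle$. So a proportion $1/\ell$ of these lifts lie in $C$.

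For any other $\bar\gamma\in\bar C$, the bilinear form $\langle\bar\gamma u,v\rangle$ is alternating. This form determines $\bar\gamma$, so there are at most $\ell^{2g^2-g}$ such elements. Therefore
$$\frac{|C|}{|G|}\le\frac1\ell\cdot\frac{|\bar C|}{|\bar G|}+\frac{\ell^{2g^2-g}}{|\bar G|}\le\frac2{\ell^2}+\frac2{\ell^{2g+1}}\le\frac3{\ell^2}.\qquad∎$$

## 5. Proof of Theorem 1

Let $2\le r\le x$ be an integer, and put
$$G=\operatorname{Gal}(\mathbb Q(A[r^2])/\mathbb Q)\subseteq\mathrm{GL}_{2g}(\mathbb Z/r^2\mathbb Z).$$
A prime $p\nmid rN_A$ is unramified in $\mathbb Q(A[r^2])$, and its Frobenius has trace $a_p$ modulo $r^2$. Also $\log(rN_A|G|)\ll_A\log x$, and only $O(\log x)$ primes divide $r$. Lemmas 3 and 5 therefore give, for every $A$ and $t$,
$$\pi_A(x,t)\ll_A\frac{|C|}{|G|}\,\frac{x}{\log x}+\frac{|\bar C|}{|Z|}\sqrt x+\log x.\tag{3}$$

Now let $A$ be as in Theorem 1. We may assume that $x$ is large in terms of $A$. Put
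$$Y=\left(\frac{\sqrt x}{\log x}\right)^{1/m},$$
and let $r=\ell$ be any prime in $[Y,2Y]$.

Since $\ell$ is large, the Weil pairing of a fixed polarisation is a symplectic form on $A[\ell]$, preserved by Galois up to scalars. Thus $\bar G\subseteq\mathrm{GSp}_{2g}(\mathbb F_\ell)$, and the hypothesis forces equality. We have $|Z|=1$ if $t\ne0$, and $|Z|=\ell-1$ if $t=0$. In both cases Lemma 6 gives
$$\frac{|C|}{|G|}\ll r^{-2},\qquad\frac{|\bar C|}{|Z|}\ll r^{m-2}.\tag{4}$$
Substituting in (3),
$$\pi_A(x,t)\ll_A\frac{x}{Y^2\log x}+Y^{m-2}\sqrt x=\frac{2\,x^{1-1/m}}{(\log x)^{1-2/m}}.$$
None of the constants depends on $t$. ∎

## 6. Proof of Theorem 2

Here $\ell$ is fixed, and constants may depend on $A$, $\ell$ and $t$. Let $\Gamma\subseteq\mathrm{GL}_{2g}(\mathbb Z_\ell)$ be the image of Galois. For a power $q$ of $\ell$, let $\Gamma_q$ be its reduction modulo $q$. We use two known facts.

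- Since $\Gamma$ is a compact $\ell$-adic Lie group of dimension $d$, we have $|\Gamma_q|\ll q^d$ [Se81, §§3–4].
- By Bogomolov's theorem [Bo], there is a power $q_0>1$ of $\ell$ such that $\Gamma$ contains every scalar $\lambda\equiv1\pmod{q_0}$.

For $q\ge q_0$ these scalars form a subgroup of $\Gamma_q$ of order $q/q_0$. Each of its cosets contains at most $|t|$ elements of trace $t$, because $\lambda t\equiv t\pmod q$ has at most $|t|$ solutions. So the proportion of elements of $\Gamma_q$ with trace $t$ is at most $q_0|t|/q$.

Put $m=d+1$, define $Y$ as in §5, and let $r$ be a power of $\ell$ in $[Y,\ell Y]$, with $x$ large. The cases $q=r^2$ and $q=r$ give the two estimates (4). Then (3) gives (1) as before. ∎
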